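\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\BB}{\mathbb B}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\NS}{\mathrm{NS}_{\omega_1}}
\newcommand{\MMpp}{\mathrm{MM}^{++}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Pmax}{\mathbb P_{\mathrm{max}}}
\newcommand{\Qmax}{\mathbb Q_{\mathrm{max}}}
\newcommand{\LR}{L(\mathbb R)}
\newcommand{\Htwo}{H_{\omega_2}}
\newcommand{\st}[1]{#1\text{-}(\ast)}
\newcommand{\res}{\upharpoonright}
\newcommand{\forces}{\Vdash}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
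\newtheorem{thmh}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{defnh}[thmh]{Definition}
\newtheorem{queh}[thmh]{Question}

\title{Forcing the Canonical Models of $\dd=\aleph_1$, $\cof(\mathcal M)=\aleph_1$ and $\cof(\mathcal N)=\aleph_1$ From Large Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shelah and Zapletal constructed $\Pi_2$-maximal models of $\dd=\aleph_1$, $\cof(\mathcal M)=\aleph_1$ and $\cof(\mathcal N)=\aleph_1$ by forcing with $\Pmax$-variations over $\LR$. Assuming a proper class of Woodin cardinals, we derive the $(\ast)$-axioms of these three variations from forcing axioms. If there is also a supercompact cardinal, each of them holds in a semiproper forcing extension of $V$. The main tool is a version of the Asper\'o-Schindler forcing which can be made $\omega^\omega$-bounding, and can even be given the Sacks property.
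\end{abstract}

\section{Introduction}

\subsection{History of the canonical models}

Woodin's $\Pmax$-extension of $\LR$ satisfies all $\Pi_2$-sentences about $(\Htwo;\in,\NS)$ that can be forced in the presence of large cardinals \cite{woodin}. In particular, the classical cardinal invariants are $\aleph_2$ there. Shelah and Zapletal asked how much of this maximality survives if one of the invariants has to be $\aleph_1$. To a $\Sigma_2$-sentence $\phi$ they attached a $\Pmax$-variation $P_\phi$, and they proved the following, among other things.

\begin{thmh}[Shelah-Zapletal, \cite{sz}]
Let $\mathfrak x$ be one of $\dd$, $\cof(\mathcal M)$, $\cof(\mathcal N)$ and assume $\mathrm{AD}^{\LR}$. The $P_{\mathfrak x=\aleph_1}$-extension of $\LR$ is a model of $\ZFC+\mathfrak x=\aleph_1$. If $\mathfrak x=\aleph_1$ holds in $V$ and there is a Woodin cardinal below a measurable, then this extension satisfies every $\Pi_2$-sentence true in $(\Htwo;\in,\NS)^V$.
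\end{thmh}

Such a model is obtained from a model of determinacy, and the construction does not tell us whether its theory is compatible with, say, supercompact cardinals. The relevant axioms are the following.

\begin{defnh}
For a forcing $P\in\LR$, the axiom $\st{P}$ says that $\mathrm{AD}^{\LR}$ holds and that $\mathcal P(\omega_1)\subseteq\LR[g]$ for some filter $g\subseteq P$ generic over $\LR$.
\end{defnh}

Woodin asked whether $(\ast)$, that is $\st{\Pmax}$, can be obtained from large cardinals by semiproper forcing. He asked the same about ``$\NS$ is $\omega_1$-dense'', which holds in the $\Qmax$-extension \cite[Chapter 11]{woodin}. Both questions have been answered.

\begin{thmh}[Asper\'o-Schindler, \cite{as}]
$\MMpp$ implies $(\ast)$.
\end{thmh}

\begin{thmh}[Lietz, \cite{lietz}]
If there is a supercompact limit of supercompact cardinals, then $\st{\Qmax}$ holds in a semiproper forcing extension.
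\end{thmh}

Lietz's Blueprint Theorems apply to many other variations, provided that they \emph{accept $\diamondsuit$-iterations}. Roughly, this means that a sufficiently generic iteration of a condition must turn its witness for $\phi$ into a true witness. The three variations above fail this test. A $\diamondsuit$-iteration remains one after a Cohen real is added, whereas no old family remains dominating. The forcings of \cite{as} and \cite{lietz} approximate enumerations of countable models by finite pieces, which adds Cohen reals. So they are not available to a forcing axiom designed to keep $\dd=\aleph_1$. To our knowledge, the analog of Woodin's question has remained open in all three cases.

\begin{queh}
Let $\mathfrak x$ be one of $\dd$, $\cof(\mathcal M)$, $\cof(\mathcal N)$. Does $\st{P_{\mathfrak x=\aleph_1}}$ follow from a forcing axiom? Can it be forced from large cardinals?
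\end{queh}

The answer to both parts is yes.

\begin{thmh}\label{mainA}
Assume there is a proper class of Woodin cardinals. If $\dd=\aleph_1$ and $\MMpp$ holds for $\omega^\omega$-bounding forcings, then $\st{P_{\dd=\aleph_1}}$ holds. The same is true for $\cof(\mathcal M)$ and $\cof(\mathcal N)$, with the forcings for which every new meager, respectively null, set is contained in an old one.
\end{thmh}

\begin{thmh}\label{mainB}
Assume there are a supercompact cardinal and a proper class of Woodin cardinals. Let $\mathfrak x$ be one of $\dd$, $\cof(\mathcal M)$, $\cof(\mathcal N)$. Then there is a semiproper forcing $\PP$ with
$$V^\PP\models\mathfrak x=\aleph_1+\st{P_{\mathfrak x=\aleph_1}}.$$
Every $\Pi_2$-sentence about $(\Htwo;\in,\NS)$ which can be forced together with $\mathfrak x=\aleph_1$ holds in $V^\PP$.
\end{thmh}

By Asper\'o-Larson-Moore \cite{alm}, the last assertion has no analog for CH. We prove both theorems for the cofinality of any directed order in a class that contains the three examples.

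The idea we take from \cite{lietz} is the following. To prove that a $(\ast)$-forcing preserves something, one takes a generic iteration of length $\omega_1^V$ added by a fragment of the forcing and prolongs it in a collapse. The next ultrafilter can be chosen \emph{after} the generic is known, and this choice reflects to a preservation property. Lietz chooses the ultrafilter to be generic for additional dense sets. We choose it so that the ultrapower dominates a given real, namely the interpretation of a name. Finite conditions of the usual kind cannot record that the name is dominated, so we let conditions contain countable conjunctions. These are preserved by elementary embeddings, and they also make side conditions unnecessary.

Infinitary propositional formulas were brought to the Asper\'o-Schindler argument by Kasum and Veli\v ckovi\'c \cite{kv}, who use them together with games and side conditions to preserve stationary sets. The iteration lemmas of Section \ref{orders} are uniform versions of ones in \cite{sz}. The iteration theorem of Section \ref{axiom} follows Shelah's method from \cite[Chapter VI]{shelah}, and we claim no novelty for its classical cases or for the idea of restricting $\MMpp$ to such classes of forcings.

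\section{Notation}

If $X\prec H_\chi$ is countable then $\delta^X=X\cap\omega_1$. We write $A^\ast$ for the reinterpretation of a universally Baire set $A$ in a generic extension, and identify hereditarily countable sets with reals coding them.

We use iterations as in \cite[Section 1.0]{sz}. Let $M$ be a countable transitive model of $\ZFC$ with a Woodin cardinal $\delta$. An \emph{iteration of $M$ based on $\delta$} is a system $\langle M_\alpha,G_\alpha,j_{\alpha\beta}\rangle$ with $M_0=M$ and direct limits at limit stages, in which $M_{\alpha+1}=\Ult(M_\alpha,G_\alpha)$ for an $M_\alpha$-generic filter $G_\alpha$ on the countable stationary tower $\QQ_{<j_{0\alpha}(\delta)}^{M_\alpha}$. We use the same letter for an iteration $j$ and its final map, and write $M^j$ for its last model. $M$ is \emph{iterable} if all its iterates are wellfounded; this is a $\Pi^1_2$ property. An iteration of length $\omega_1+1$ is \emph{full} if
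$$\{\alpha<\omega_1\mid j_{\beta\alpha}(a)\in G_\alpha\}$$
is stationary for each $\beta<\omega_1$ and each condition $a$ of the tower of $M_\beta$.

\begin{fact}[Woodin, see \cite{larson} and {\cite[Section 1.0]{sz}}]\label{tower}
Assume there is a proper class of inaccessibles. Let $\delta$ be Woodin and let $\theta<\Omega$ be inaccessibles above $\delta$.
\begin{enumerate}[label=$(\roman*)$]
\item $\QQ_{<\delta}$ makes all ordinals below $\delta$ countable. The generic ultrapower has critical point $\omega_1$ and contains all reals of the extension.
\item $V_\theta$ is iterable in every generic extension in which it is countable.
\item If $V_\Omega$ is countable as well, the filters of an iteration $\mu$ of $V_\theta$ based on $\delta$ induce an iteration $j$ of $V_\Omega$ with $j\res V_\theta=\mu$ and $j(V_\theta)=M^\mu$.
\item If $j$ is a full iteration with $M^j$ transitive, then $\NS^{M^j}=\NS\cap M^j$.
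\end{enumerate}
\end{fact}

For $(ii)$, apply \cite[Lemma 1.6]{sz} after Levy collapsing a larger inaccessible to $\omega_1$. Item $(iii)$ holds because $V_\theta$ contains all functions from elements of $V_\delta$ into $V_\theta$. We also note that any countable iteration of an iterable $N$ can be prolonged to a countable stage $\rho$ with $\omega_1^{N_\rho}=\rho$. Indeed, such $\rho$ form a club in any iteration of length $\omega_1$.

\begin{lemm}\label{stretchit}
Let $N$ be iterable and let $\mu\in N$ be an iteration of length $\omega_1^N+1$, with transitive models, of a model $M_0$ countable in $N$. Let $\sigma$ be an iteration of $N$. Then $\sigma(\mu)$ is an iteration of $M_0$ extending $\mu$, and its map from $M^\mu$ to its last model $\sigma(M^\mu)$ is $\sigma\res M^\mu$.
\end{lemm}

\begin{proof}
The stages of $\mu$ below $\omega_1^N$ are hereditarily countable in $N$, so $\sigma$ fixes them. Hence $\mu$ and $\sigma(\mu)$ have the same direct limit at $\omega_1^N$. If $\alpha<\omega_1^N$ and $x\in M_\alpha$, then by elementarity $\sigma(\mu_{\alpha\omega_1^N}(x))$ is the image of $x$ in the last model of $\sigma(\mu)$.
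\end{proof}

\begin{fact}[Woodin, see \cite{larson,bcl}]\label{abs}
Assume there is a proper class of Woodin cardinals and let $V[G]$ be a generic extension.
\begin{enumerate}[label=$(\roman*)$]
\item $\mathrm{AD}^{\LR}$ holds, and $\LR$ has only $2^\omega$ many sets of reals.
\item Each set of reals $A\in\LR$ is universally Baire, and $(\LR;\in,A)$ and $(\LR^{V[G]};\in,A^\ast)$ satisfy the same statements with real parameters from $V$.
\item A sentence about $(\Htwo;\in,\NS)$ can be forced over $V$ iff it can be forced over $V[G]$.
\end{enumerate}
\end{fact}

\section{Fusion Orders}\label{orders}

We first put the three invariants into a common form. Topological directed orders of a similar kind were studied by Solecki and Todor\v cevi\'c \cite{soltod}.

\begin{defn}
A \emph{Polish semilattice} is a Polish space $D$ with a partial order in which any two points $x,y$ have a least upper bound $x\vee y$, and $\vee$ is continuous. Put $K_y=\{x\in D\mid x\leq y\}$. We call $D$ a \emph{fusion order} if the following holds in every forcing extension:
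\begin{itemize}
\item[(F)] If $z\leq y$ and $U$ is an open neighborhood of $z$, then there are $t\in U$ and an open neighborhood $O$ of $z$ with $K_y\cap O\subseteq K_t$.
\end{itemize}
A forcing is \emph{$D$-bounding} if it forces that $D\cap V$ is cofinal in $D$. The least size of a cofinal subset of $D$ is $\cof(D)$.
\end{defn}

The order of $D$ is closed, since $x\leq y$ iff $x\vee y=y$. We fix a complete metric $d$ and a countable base containing $D$ itself. We always assume that these data have an arithmetical code, so that every transitive model of $\ZFC$ interprets them. Inclusions between coded Borel subsets of $D$ are $\Pi^1_1$, hence absolute.

\begin{exa}\label{examples}
The following are fusion orders.
\begin{enumerate}[label=$(\roman*)$]
\item $\omega^\omega$, ordered pointwise. For (F), let $t$ agree with $z$ below a large $k$ and with $y$ from $k$ on, and let $O=\{x\mid x\res k=z\res k\}$.
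\item The closed nowhere dense subsets of $2^\omega$, with inclusion and the Vietoris topology. Let $C$ be the union of the cylinders of a large length $k$ that meet $z$. Take $t=y\cap C$ and $O=\{x\mid x\subseteq C\}$.
\item The positive cone of $\ell_1$, ordered pointwise. For large $k$, let $t(n)=z(n)+k^{-2}$ for $n<k$ and $t(n)=y(n)$ otherwise. Let $O$ be the ball of radius $k^{-2}$ around $z$.
\end{enumerate}
Their cofinalities are $\dd$, $\cof(\mathcal M)$ and $\cof(\mathcal N)$, by theorems of Fremlin and Bartoszy\'nski in the last two cases; see \cite{fremlin,bj}. The proofs use Borel maps. They therefore also show, for transitive models $M\subseteq N$ of $\ZFC$, that $D\cap M$ is cofinal in $D\cap N$ iff, respectively, the reals of $M$ are dominating in $N$, the meager sets coded in $M$ are cofinal in those of $N$, or the null sets coded in $M$ are cofinal in those of $N$. The last condition amounts to the Sacks property.
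\end{exa}

For the rest of this section, $D$ is any Polish semilattice. The point of the next lemma is that $x$ need not be generic over $N$.

\begin{lemm}\label{dominate}
Let $N$ be a countable transitive model of $\ZFC$ with a Woodin cardinal $\varepsilon$ and let $x\in D$. There are an $N$-generic $G\subseteq\QQ_{<\varepsilon}^N$ and $y\in D\cap\Ult(N,G)$ with $x\leq y$.
\end{lemm}

\begin{proof}
In $N$, let $\mathbb H$ consist of all pairs $(U,z)$ with $U$ basic open and $z\in U$. Put $(U',z')\leq(U,z)$ iff $U'\subseteq U$ and $z'\geq z$. The open sets in a generic filter intersect pairwise and have arbitrarily small diameter, so they converge to a point of $D$. Let
$$O(U,z)=\{u\in D\mid z\vee u\in U\},$$
which is an open set.

\begin{claim}
If $x\in O(U,z)$ and $\mathcal D\in N$ is dense in $\mathbb H$, then $x\in O(U',z')$ for some $(U',z')\in\mathcal D$ below $(U,z)$.
\end{claim}

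\begin{proof}
Work in $N$ and let $u\in O(U,z)$. Extend the condition $(U,z\vee u)$ to some $(U',z')\in\mathcal D$. Then $z'\vee u=z'\in U'$. So the sets $O(U',z')$, for $(U',z')\in\mathcal D$ below $(U,z)$, cover $O(U,z)$. Countably many of them suffice, and this countable cover is still a cover in $V$.
\end{proof}

Starting with $U_0=D$, build a descending sequence $(U_n,z_n)$ which generates an $N$-generic filter $h$ and satisfies $z_n\vee x\in U_n$. The point $y\in N[h]$ determined by $h$ is the limit of the $z_n\vee x$, so $x\leq y$.

Since the tower makes $\mathcal P(\mathbb H)^N$ countable, $\mathbb H$ embeds completely into its Boolean completion. Choose a generic for the quotient over $N[h]$. This gives an $N$-generic $G$ with $h\in N[G]$, and $y\in\Ult(N,G)$ by Fact \ref{tower}$(i)$.
\end{proof}

\begin{cor}\label{optimal}
If $\cof(D)\leq\aleph_1$ and $M$ is iterable, then there is a full iteration $\mu$ of $M$ such that $D\cap M^\mu$ is cofinal in $D$.
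\end{cor}

\begin{proof}
Let $\{x_\alpha\mid\alpha<\omega_1\}$ be cofinal. Choose $G_{\alpha+1}$ by Lemma \ref{dominate} applied to $x_\alpha$. Later maps do not move the resulting $y$. Split the limit ordinals into $\omega_1$ many stationary sets and use the filters at limit stages to make the iteration full.
\end{proof}

\section{A Forcing Axiom for $\cof(D)\leq\aleph_1$}\label{axiom}

Throughout this section, $D$ is a fusion order.

\subsection{The axiom $\MMpp(D)$}

\begin{defn}
$\MMpp(D)$ is the conjunction of $\cof(D)\leq\aleph_1$ and the following statement. Let $\PP$ be $D$-bounding and stationary set preserving. Given $\omega_1$ many dense subsets of $\PP$ and $\omega_1$ many names for stationary subsets of $\omega_1$, there is a filter which meets the dense sets and interprets the names as stationary sets.
\end{defn}

We need two standard consequences.

\begin{fact}\label{reflect}
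Assume $\MMpp(D)$.
\begin{enumerate}[label=$(\roman*)$]
\item If $\PP$ is $D$-bounding and stationary set preserving and $A$ is universally Baire, then
$$(\Htwo;\in,\NS,A)\prec_{\Sigma_1}(\Htwo;\in,\NS,A^\ast)^{V^\PP}.$$
\item $2^{\omega_1}=\omega_2$.
\end{enumerate}
\end{fact}

Item $(i)$ holds for the $++$-forcing axiom of any class of forcings, by Bagaria's argument \cite{bagaria}; see \cite[Section 5.5]{lietz}. For $(ii)$, the forcing which shoots an $\omega_1$-chain through a projective stationary set preserves stationary sets and adds no reals. So the Strong Reflection Principle holds, and it implies $2^{\omega_1}=\omega_2$; see \cite{fj} and \cite[Chapter 37]{jech}.

\subsection{Iterations of $D$-bounding forcings}

We prepare the limit step with three short lemmas.

\begin{lemm}\label{subseq}
Every convergent sequence in $D$ has a bounded subsequence.
\end{lemm}

\begin{proof}
Let $x_n\to x$ and $y_0=x$. Given $y_k\geq x$, we have $y_k\vee x_n\to y_k$. So there is $n_k$, larger than all earlier choices, such that $y_{k+1}=y_k\vee x_{n_k}$ is within $2^{-k}$ of $y_k$. The limit of the $y_k$ bounds all $x_{n_k}$.
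\end{proof}

\begin{lemm}\label{local}
Suppose $V[G]$ is a $D$-bounding extension, $U\subseteq D$ is an open set coded in $V$ and $x\in U\cap V[G]$. Then $x\leq t$ for some $t\in U\cap V$.
\end{lemm}

\begin{proof}
Take $y\in V$ above $x$. By (F) in $V$, there are countably many open sets $O_n$ and points $t_n\in U$ with $K_y\cap U\subseteq\bigcup_nO_n$ and $K_y\cap O_n\subseteq K_{t_n}$. These inclusions persist to $V[G]$.
\end{proof}

\begin{lemm}\label{safe}
Let $X\prec H_\chi$ be countable and $z_0\in D\cap X$. There is an increasing convergent sequence $\langle z_\ell\mid\ell<\omega\rangle$ in $D$ with the following property in all forcing extensions. Call $x$ \emph{safe} if $x\leq z_\ell$ for some $\ell$. If $x_m\to x$, $x$ is safe and all $x_m$ lie below a single $u\in D\cap X$, then some $x_m$ is safe.
\end{lemm}

\begin{proof}
List $D\cap X$ as $\langle u_\ell\mid\ell<\omega\rangle$, each element appearing infinitely often. Given $z_\ell\in X$, apply (F) inside $X$ to get $z_{\ell+1}\in X$ within $2^{-\ell}$ of $z_\ell$ and an open $O_\ell\ni z_\ell$ with
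$$K_{z_\ell\vee u_\ell}\cap O_\ell\subseteq K_{z_{\ell+1}}.$$
In particular $z_\ell\leq z_{\ell+1}$. Given $x_m,x,u$ as above, choose $\ell$ with $x\leq z_\ell$ and $u_\ell=u$. Then $x_m\vee z_\ell\to z_\ell$, so $x_m\vee z_\ell\in K_{z_\ell\vee u_\ell}\cap O_\ell$ for large $m$. Hence $x_m\leq z_{\ell+1}$.
\end{proof}

We treat iterations as chains of complete Boolean algebras. The inverse limit consists of the nonzero threads $p=\langle p(n)\mid n<\omega\rangle$ which cohere under the projections.

\begin{lemm}\label{omegalimit}
Assume $\cof(D)\leq\aleph_1$. Let $\langle\BB_n\mid n<\omega\rangle$ be an iteration with $\BB_0$ trivial, such that each $\BB_{n+1}/\dot G_n$ is forced to be semiproper and $D$-bounding. Then the inverse limit $\PP$ is $D$-bounding.
\end{lemm}

\begin{proof}
Fix a cofinal $W\subseteq D$ of size at most $\omega_1$. It stays cofinal in each $V[G_n]$. Let $p\in\PP$ and let $\dot x$ name an element of $D$.

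In $V[G_n]$, put $\PP/G_n=\{p'\in\PP\mid p'(n)\in G_n\}$. Call $x\in D$ a \emph{possible value below $p'$} if for every $\epsilon>0$, some extension of $p'$ in $\PP/G_n$ forces $d(\dot x,x)<\epsilon$. There is a possible value below any $p'\in\PP/G_n$: take a descending sequence of conditions forcing $\dot x$ into basic open sets whose diameters tend to $0$.

Let $X\prec H_\chi$ be countable, with $\chi$ large, and contain all these objects. Let $x_0\in X$ be a possible value below $p_0=p$. Apply Lemma \ref{safe} with $z_0=x_0$ and put $y=\lim_\ell z_\ell$. We construct a thread $q$ and $\BB_n$-names for $p_n$ and $x_n$ so that $q(n)$ forces:
\begin{enumerate}[label=$(q.\roman*)$]
\item $\delta^{X[G_n]}=\delta^X$ and $p_n,x_n\in X[G_n]$,
\item $p_n\in\PP/G_n$, and $x_n$ is a safe possible value below $p_n$,
\item if $n>0$, then $p_n\leq p_{n-1}$ and $p_n$ forces $d(\dot x,x_{n-1})<2^{-(n-1)}$.
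\end{enumerate}

Work in $V[G_n]$ with $q(n)\in G_n$. For each $m\geq n$, choose $p^m\leq p_n$ in $\PP/G_n$ forcing $d(\dot x,x_n)<2^{-m}$. If $p^m(n+1)\in G_{n+1}$, then in $V[G_{n+1}]$ any possible value below $p^m$ is within distance $2^{-m}$ of $x_n$. By Lemma \ref{local} there are therefore $r^m\leq p^m(n+1)$ in $\BB_{n+1}/G_n$ and $v^m\in D\cap V[G_n]$ such that $d(v^m,x_n)<2^{1-m}$ and
$$r^m\forces\text{``some possible value below $p^m$ is $\leq v^m$''}.$$
We may choose $\langle p^m,r^m,v^m\mid m\geq n\rangle$ in $X[G_n]$.

As $v^m\to x_n$, Lemma \ref{subseq} gives a subsequence bounded by some $u\in W$. By elementarity we can take $u\in W\cap X[G_n]$, and this set equals $W\cap X$ by $(q.i)$. So some $v^m$ is safe. Put $p_{n+1}=p^m$ and extend $r^m$ to an $X[G_n]$-semigeneric condition $s\in\BB_{n+1}/G_n$. By elementarity, $s$ forces that $X[G_{n+1}]$ contains a possible value $x_{n+1}\leq v^m$ below $p_{n+1}$, which is then safe. Back in $V$, a name for $s$ yields $q(n+1)$ projecting to $q(n)$.

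Suppose $q'\leq q$ forces $p_n=\check p'$. By $(q.ii)$ and $(q.iii)$, $q'$ forces $p'(k)\in\dot G_k$ for all $k$. Thus $q'(k)\leq p'(k)$ for all $k$, that is, $q'\leq p'$. So $q$ forces all $p_n$ into the generic filter, and in particular $q\leq p$. It follows that $q$ forces $\dot x=\lim_nx_n$. Every $x_n$ is below $y$, so $q\forces\dot x\leq y$.
\end{proof}

We use revised countable support (RCS) in the form of Donder and Fuchs \cite{fuchs,vas}. The limit at $\lambda$ is generated by the threads which are eventually constant or have a coordinate forcing $\cf(\lambda)=\omega$.

\begin{fact}[Shelah, see \cite{fuchs,vas}]\label{rcs}
Let $\langle\BB_\alpha\mid\alpha\leq\gamma\rangle$ be an RCS iteration of nontrivial semiproper forcings in which $\BB_{\alpha+1}$ forces $|\BB_\alpha|\leq\omega_1$. Let $\lambda\leq\gamma$ be a limit ordinal.
\begin{enumerate}[label=$(\roman*)$]
\item Every quotient $\BB_\beta/G_\alpha$ is semiproper in $V[G_\alpha]$.
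\item If $\alpha<\lambda$ and $\langle\lambda_n\mid n<\omega\rangle\in V[G_\alpha]$ is increasing and cofinal in $\lambda$ with $\lambda_0=\alpha$, then $\BB_\lambda/G_\alpha$ is equivalent to the inverse limit of the $\BB_{\lambda_n}/G_\alpha$.
\item If $|\BB_\alpha|<\cf(\lambda)$ for all $\alpha<\lambda$, then $\lambda$ is regular and $\BB_\lambda$ is $\lambda$-c.c.
\end{enumerate}
\end{fact}

\begin{thm}\label{iteration}
Assume $\cof(D)\leq\aleph_1$. If all iterands in an iteration as in Fact \ref{rcs} are forced to be $D$-bounding, then $\BB_\gamma$ is $D$-bounding.
\end{thm}

\begin{proof}
Fix a cofinal $W\subseteq D$ of size at most $\omega_1$. We show by induction that $W$ is cofinal in $V[G_\lambda]$. Successor steps are immediate, so let $\lambda$ be a limit. If $\cf(\lambda)=\omega$ in some $V[G_\alpha]$ with $\alpha<\lambda$, apply Lemma \ref{omegalimit} there, using Fact \ref{rcs}$(i)$, $(ii)$ and the induction hypothesis.

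Otherwise $G_\lambda$ is generated by eventually constant threads. Moreover, $\cf(\lambda)>\omega$ in $V[G_\lambda]$. Indeed, either Fact \ref{rcs}$(iii)$ applies, or $\cf(\lambda)=\omega_1$ in some $V[G_{\alpha+1}]$ and the remaining forcing is semiproper. So the conditions in $G_\lambda$ that decide the digits of a given real can be taken from a single $G_\alpha$ with $\alpha<\lambda$. Thus no new real appears at stage $\lambda$.
\end{proof}

\section{A Bounding $(\ast)$-Forcing}\label{star}

\subsection{Forcing with formulas}

\begin{defn}
Fix sets $I$ and $J$. An \emph{assignment} is a function $c\colon I\to J$, possibly in an outer model. \emph{Formulas} are generated by the following rules, and are satisfied by assignments in the obvious way.
\begin{enumerate}[label=$(\roman*)$]
\item ``$c(i)=y$'' is a formula for $i\in I$ and $y\in J$.
\item $\bigvee X$ is a formula for \emph{any} set $X$ of formulas.
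\item $\bigwedge X$ is a formula for any \emph{countable} set $X$ of formulas.
\end{enumerate}
A set of formulas is \emph{consistent} if some assignment in some generic extension satisfies it.
\end{defn}

The negation of ``$c(i)=y$'' can be written as a disjunction. Hence any Borel property of countably many integer coordinates of $c$ is expressed by a formula.

Once $I$, $J$ and the formulas are made hereditarily countable, the existence of a satisfying assignment is $\Sigma^1_1$. So if $M$ is a transitive model of $\ZFC$ and $\Phi\in M$ is a set of formulas of $M$ satisfied by any assignment at all, then $M\models$ ``$\Phi$ is consistent''. We use this without further mention.

\begin{defn}
Let $T$ be a consistent set of formulas and let $\kappa$ be inaccessible with $I,J,T\in V_\kappa$. The forcing $\PP(T,\kappa)$ consists of the finite sets $p\in V_\kappa$ of formulas for which $T\cup p$ is consistent. It is ordered by reverse inclusion.
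\end{defn}

Write $\PP=\PP(T,\kappa)$. For limit $\lambda\leq\kappa$ with $I,J,T\in V_\lambda$, put $\PP_\lambda=\PP\cap V_\lambda$. Since $\kappa$ is inaccessible, for any $p\in\PP$ and fewer than $\kappa$ dense subsets of $\PP$ there is $\lambda<\kappa$ such that $p\in\PP_\lambda$ and all these sets have dense intersection with $\PP_\lambda$.

\begin{lemm}\label{generic}
If $g\subseteq\PP_\lambda$ is generic over $V$, then the atomic formulas in $\bigcup g$ define an assignment $c_g$, and $c_g$ satisfies $T\cup\bigcup g$.
\end{lemm}

\begin{proof}
If $c$ satisfies $T\cup p$, then any formula in $V_\lambda$ which is true in $c$ can be added to $p$. By density, we get the following.
\begin{itemize}
\item $T\subseteq\bigcup g$.
\item For each $i$, some formula ``$c(i)=y$'' is in $\bigcup g$. It is unique as conditions are consistent.
\item If $\bigvee X\in\bigcup g$ then $X$ meets $\bigcup g$.
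\item If $\bigwedge X\in\bigcup g$ then $X\subseteq\bigcup g$.
\end{itemize}
Now induct on formulas.
\end{proof}

Fix an inaccessible $\Omega>\kappa$ and work in a generic extension in which $V_\Omega$ is countable.

\begin{defn}
A \emph{stretch} of an assignment $c$ is a pair $(j,c^\ast)$ such that
\begin{enumerate}[label=$(j.\roman*)$]
\item $j\colon V_\Omega\to M$ is elementary and $M$ is transitive,
\item $c^\ast\colon j(I)\to j(J)$ satisfies $j(T)$, and
\item $c^\ast(j(i))=j(c(i))$ for all $i\in I$.
\end{enumerate}
\end{defn}

All our preservation arguments rest on the next lemma.

\begin{lemm}\label{transfer}
Let $\lambda<\kappa$, let $g\subseteq\PP_\lambda$ be generic over $V$ and let $(j,c^\ast)$ be a stretch of $c_g$, with $j\colon V_\Omega\to M$.
\begin{enumerate}[label=$(\roman*)$]
\item $c^\ast$ satisfies $j(p)$ for all $p\in g$.
\item Let $q\in j(V_\kappa)$ be a finite set of formulas of $M$ true in $c^\ast$. Let $\mathcal E\in M$ be a family of subsets of $j(\PP)$ which is countable in $M$, and suppose that each member of $\mathcal E$ meets $j[g]$. Then there is $r\supseteq q$ in $j(\PP)$ such that every member of $\mathcal E$ is predense below $r$.
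\end{enumerate}
\end{lemm}

\begin{proof}
We show by induction that if $c_g$ satisfies a formula $\psi\in V_\kappa$, then $c^\ast$ satisfies $j(\psi)$. The atomic case is $(j.iii)$. For disjunctions use $j[X]\subseteq j(X)$. For conjunctions use that $j[X]=j(X)$ for countable $X$. Together with Lemma \ref{generic}, this gives $(i)$.

For $(ii)$, form in $M$ the formula
$$\psi=\bigwedge_{A\in\mathcal E}\ \bigvee\Big\{\bigwedge s\ \Big|\ s\in A\cap j(V_\lambda)\Big\}.$$
It belongs to $j(V_\kappa)$ because $\lambda<\kappa$, and it is true in $c^\ast$ by $(i)$. So $r=q\cup\{\psi\}$ is a condition of $j(\PP)$. Let $r'\leq r$ and $A\in\mathcal E$. An assignment satisfying $j(T)\cup r'$ satisfies $\psi$, hence some $s\in A$. Then $r'\cup s$ is a common extension of $r'$ and $s$.
\end{proof}

\subsection{The construction}

Let $D$ be a Polish semilattice.

\begin{defn}
A \emph{$D$-frame} is a tuple $(N,\varepsilon,\mu,b)$ such that
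\begin{enumerate}[label=$(N.\roman*)$]
\item $N$ is a countable transitive model of $\ZFC$, iterable with respect to its Woodin cardinal $\varepsilon$,
\item $N\models$ ``$\mu$ is a full iteration of a countable model, all its models are transitive, and $b\in M^\mu$'', and
\item\label{framecof} $N\models$ ``$D\cap M^\mu$ is cofinal in $D$''.
\end{enumerate}
A relation $e\subseteq\omega\times\omega$ \emph{codes} the frame if there is an isomorphism from $(\omega,e)$ to $(N,\in)$ that sends $0$ to $(\varepsilon,\mu,b)$.
\end{defn}

\begin{thm}\label{main}
Assume there is a proper class of inaccessibles. Let $\delta$ be Woodin, $\theta>\delta$ inaccessible and $B\in V_\theta$. Let $E$ be a universally Baire set such that
\begin{enumerate}[label=$(E.\roman*)$]
\item in every generic extension, all members of $E^\ast$ code $D$-frames, and
\item\label{Eexists} in some generic extension, a member of $E^\ast$ codes a frame $(N,\varepsilon,\mu,b)$ in which $\mu$ is an iteration of $V_\theta$ based on $\delta$ and $b=\mu(B)$.
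\end{enumerate}
Then there is a stationary set preserving, $D$-bounding forcing $\PP$ such that in $V^\PP$ there are a frame $(N,\varepsilon,\mu,b)$ with a code in $E^\ast$ and a full iteration $\sigma$ of $N$ based on $\varepsilon$ with
$$\sigma(M^\mu)=V_\theta\qquad\text{and}\qquad\sigma(b)=B.$$
\end{thm}

Here and in the proof, $V_\theta$, $V_\Omega$ and $\omega_1$ are computed in $V$.

\begin{proof}
Choose a tree $S$ on $2\times\nu$, for some ordinal $\nu$, which projects to $E^\ast$ in an extension as in \ref{Eexists}. Then $p[S]\subseteq E^\ast$ in \emph{every} generic extension. This is because $p[S]$ is disjoint from the projection of any tree for the complement of $E$, and disjointness of projections is absolute.

A \emph{certificate} consists of the following data.
\begin{enumerate}[label=$(C.\arabic*)$]
\item\label{C1} Structures $N_\alpha=(\omega,e_\alpha)$, sets $G_\alpha\subseteq\omega$ and maps $u_\alpha,\sigma_{\alpha\beta}\colon\omega\to\omega$, for $\alpha\leq\beta<\omega_1$. Let $(\varepsilon,\mu,b)$ be the triple denoted by $0$ in $N_0$. We require:
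\begin{itemize}
\item the $\sigma_{\alpha\beta}\colon N_\alpha\to N_\beta$ are elementary and commute;
\item $G_\alpha$ is an $N_\alpha$-generic filter on the tower of $N_\alpha$ below $\sigma_{0\alpha}(\varepsilon)$;
\item $m\mapsto[u_\alpha(m)]_{G_\alpha}$ is an isomorphism from $N_{\alpha+1}$ to $\Ult(N_\alpha,G_\alpha)$ which turns $\sigma_{\alpha,\alpha+1}$ into the ultrapower map;
\item for limit $\beta$, $N_\beta$ is the union of the ranges of the $\sigma_{\alpha\beta}$ with $\alpha<\beta$.
\end{itemize}
We write $N_{\omega_1}$ and $\sigma_{\alpha\omega_1}$ for the direct limit and its maps.
\item\label{C2} A function $f\colon\omega\to\nu$ such that $(e_0,f)$ is a branch through $S$.
\item\label{C3} A function $F\colon V_\theta\to\omega_1\times\omega$. We require that the map which sends $x$ to $\sigma_{\alpha\omega_1}(n)$, where $F(x)=(\alpha,n)$, is an isomorphism from $V_\theta$ onto $\sigma_{0\omega_1}(M^\mu)$. It must send $B$ to $\sigma_{0\omega_1}(b)$, and $\delta$ to the image in $\sigma_{0\omega_1}(M^\mu)$ of the Woodin cardinal on which $\sigma_{0\omega_1}(\mu)$ is based.
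\end{enumerate}

We regard a certificate as one assignment. It has a coordinate for each digit of each $e_\alpha$, $G_\alpha$, $u_\alpha$ and $\sigma_{\alpha\beta}$, for each $f(n)$, and for each $F(x)$.

The certificates are exactly the assignments satisfying a set $T$ of formulas, which we now describe. Each requirement in \ref{C1}, for fixed indices, is a Borel property of countably many integer coordinates. We write it out by replacing quantifiers by countable conjunctions and disjunctions. For \ref{C2}, take for each $n$ the disjunction over the nodes of $S$ of length $n$.

For \ref{C3}, note that membership and equality between $\sigma_{\alpha\omega_1}(n)$ and $\sigma_{\alpha'\omega_1}(n')$ are decided in $N_{\max(\alpha,\alpha')}$. So for each $x,x'\in V_\theta$, the requirements on $F(x)$ and $F(x')$ form a disjunction over the possible values of $F(x)$ and $F(x')$. Surjectivity needs one formula for each $(\alpha,n)$. It says that either $N_\alpha\models n\notin\sigma_{0\alpha}(M^\mu)$ or, for some $x\in V_\theta$, the pairs $F(x)$ and $(\alpha,n)$ denote the same element of the direct limit.

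Thus $T$ is defined uniformly from $\omega_1,S,V_\theta,\delta,B$. If $j\colon V_\Omega\to M$ is elementary and $M$ is transitive, then $j(T)$ describes the certificates for the images of these parameters.

In any generic extension, the model $N_0$ of a certificate is iterable by \ref{C2}. So we may identify all $N_\alpha$, $\alpha\leq\omega_1$, with transitive models. The isomorphism in \ref{C3} is then the identity. In particular $\omega_1^{N_{\omega_1}}=\omega_1$.

Fix inaccessibles $\kappa<\Omega$ with $T$, and the domain and range of the assignments, in $V_\kappa$. Let $V[h]$ be a generic extension in which $V_\Omega$ is countable and which contains an extension as in \ref{Eexists}.

\begin{claim}\label{cons}
$T$ is consistent.
\end{claim}

\begin{proof}
Work in $V[h]$. Let $(e,f)$ be a branch through $S$ such that $e$ codes a frame $(N,\varepsilon,\mu,b)$ as in \ref{Eexists}. Let $\sigma\colon N\to N_\rho$ be an iteration with $\rho$ countable and $\omega_1^{N_\rho}=\rho$. Then $\sigma(\mu)$ is an iteration of $V_\theta$, which extends to an iteration $j\colon V_\Omega\to M$ by Fact \ref{tower}. We have
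$$j(\omega_1)=\rho,\qquad j(V_\theta)=\sigma(M^\mu),\qquad j(B)=\sigma(b).$$
Enumerate the models $N_\alpha$, $\alpha<\rho$, using $e$ for $N_0$. Together with the branch $(e,j\circ f)$ through $j(S)$ and suitable $u_\alpha$ and $F$, this gives an assignment satisfying $j(T)$. So $j(T)$ is consistent in $M$, and $T$ is consistent by elementarity.
\end{proof}

Let $\PP=\PP(T,\kappa)$. By Lemma \ref{generic}, $\PP$ adds a certificate. It remains to see that the iteration in this certificate is full and that $\PP$ has the two preservation properties. The next claim says that a stretch can be steered at stage $\omega_1$.

\begin{claim}\label{steer}
In $V[h]$, let $c$ be a certificate and let $G$ be any $N_{\omega_1}$-generic filter on the tower of $N_{\omega_1}$. Then $c$ has a stretch $(j,c^\ast)$ such that $\rho=j(\omega_1)>\omega_1$, the iteration in $c^\ast$ prolongs the one in $c$ with $G_{\omega_1}=G$, and $j(V_\theta)=\sigma_{0\rho}(M^\mu)$.
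\end{claim}

\begin{proof}
Prolong the iteration, starting with $G$, to a stage $\rho>\omega_1$ which is countable in $V[h]$ and satisfies $\omega_1^{N_\rho}=\rho$. Apply Lemma \ref{stretchit} to $\sigma_{0\omega_1}(\mu)\in N_{\omega_1}$. It shows that the part of $\sigma_{0\rho}(\mu)$ from stage $\omega_1$ on is an iteration of $V_\theta$ based on $\delta$, with final map $\sigma_{\omega_1\rho}\res V_\theta$. Extend it to an iteration $j\colon V_\Omega\to M$. Then
$$j\res V_\theta=\sigma_{\omega_1\rho}\res V_\theta,\qquad j(V_\theta)=\sigma_{0\rho}(M^\mu),\qquad j(\omega_1)=\rho.$$

Define $c^\ast$ as follows. Keep the data in \ref{C1} with indices below $\omega_1$, and enumerate the new models arbitrarily. Use $j\circ f$ in \ref{C2}. If $x\in V_\theta$ and $F(x)=(\alpha,n)$, then
$$\sigma_{\alpha\rho}(n)=\sigma_{\omega_1\rho}(x)=j(x),$$
so we may put $F^\ast(j(x))=F(x)$. For all other $x'\in j(V_\theta)$, let $F^\ast(x')$ be any pair denoting $x'$. Then $c^\ast$ satisfies $j(T)$. Since $j$ fixes the ordinals below $\omega_1$, $(j.iii)$ holds as well.
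\end{proof}

\begin{claim}\label{full}
$\PP$ preserves $\omega_1$ and forces that the iteration in the generic certificate is full.
\end{claim}

\begin{proof}
Let $\dot k$ name a function from $\omega_1$ to $\omega_1$. Suppose that $p$ contains the formula saying that $n$ is a condition in the tower of $N_\beta$. For $\beta\leq\xi<\omega_1$, let $\psi_\xi$ be the formula ``$\sigma_{\beta\xi}(n)\in G_\xi$''. It suffices to find an infinite $\xi\geq\beta$ below $\omega_1$ and $r\leq p$ with
\begin{equation}\label{goal}
\psi_\xi\in r\qquad\text{and}\qquad r\forces\dot k[\xi]\subseteq\xi.
\end{equation}
Indeed, this shows that $\dot k\res\omega$ is not forced to be cofinal, and that the set of $\xi$ for which $\psi_\xi$ holds meets every club.

Choose $\lambda<\kappa$ such that $p\in\PP_\lambda$ and, for each $\alpha<\omega_1$, the conditions in $\PP_\lambda$ which decide $\dot k(\alpha)$ in $\PP$ are dense in $\PP_\lambda$. In $V[h]$, let $g\subseteq\PP_\lambda$ be generic over $V$ with $p\in g$. Apply Claim \ref{steer} to $c_g$ and a filter $G$ containing $\sigma_{\beta\omega_1}(n)$. Then $c^\ast$ satisfies the formula $\psi^\ast$ with index $\omega_1$ in the sequence $j(\langle\psi_\xi\rangle_\xi)$. In $M$, let
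$$A_\alpha=\{s\in j(\PP)\mid s\forces j(\dot k)(\alpha)<\omega_1^V\}\qquad(\alpha<\omega_1^V).$$
This family is countable in $M$. Each $A_\alpha$ meets $j[g]$: if $s\in g$ forces $\dot k(\alpha)=\gamma$, then $j(s)$ forces $j(\dot k)(\alpha)=\gamma$. Lemma \ref{transfer} gives a condition $r\supseteq j(p)\cup\{\psi^\ast\}$ below which all $A_\alpha$ are predense. So in $M$, this $r$ and $\xi=\omega_1^V$ satisfy the image of \eqref{goal} under $j$. The claim follows by elementarity.
\end{proof}

Now $\PP$ preserves stationary sets. A stationary subset of $\omega_1$ from $V$ is stationary in $N_{\omega_1}$, because $N_{\omega_1}$ believes that $V_\theta$ is the last model of a full iteration. It is then stationary in $V^\PP$ by Claim \ref{full} and Fact \ref{tower}$(iv)$.

\begin{claim}
$\PP$ is $D$-bounding.
\end{claim}

\begin{proof}
Let $p\in\PP$ and let $\dot x$ name an element of $D$. For each $n$, the conditions which force $\dot x$ into some basic open set of diameter less than $2^{-n}$ are dense. Choose $\lambda<\kappa$ such that $p\in\PP_\lambda$ and all these sets have dense intersection with $\PP_\lambda$. In $V[h]$, let $g\subseteq\PP_\lambda$ be generic over $V$ with $p\in g$. Pick $s_n\in g$ and basic open $U_n$ of diameter less than $2^{-n}$ with $s_n\forces_\PP\dot x\in U_n$. The $U_n$ intersect pairwise, so there is a point $x\in D\cap V[h]$ in the closure of each of them.

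Apply Lemma \ref{dominate} to $x$ and the model $N_{\omega_1}$ of $c_g$. We get a filter $G$ and some $y_0\geq x$ in $\Ult(N_{\omega_1},G)$. Let $(j,c^\ast)$ be the stretch given by Claim \ref{steer} for this $G$. Then $y_0\in N_\rho$. By \ref{framecof} and elementarity, $D\cap j(V_\theta)$ is cofinal in $D\cap N_\rho$. So there is $y\in D\cap M$ with $x\leq y$.

In $M$, let $A_n$ be the set of all $s\in j(\PP)$ which force $j(\dot x)$ into some basic open set of diameter less than $2^{-n}$ whose closure meets $K_y$. The closure of $U_n$ meets $K_y$ in $V[h]$, as witnessed by $x$. By $\Sigma^1_1$-absoluteness it does so in $M$, and hence $j(s_n)\in A_n$. Lemma \ref{transfer} gives $r\leq j(p)$ below which all $A_n$ are predense. This $r$ forces that $j(\dot x)$ has distance $0$ from the closed set $K_y$. Thus
$$M\models\exists r\leq j(p)\ \exists y\in D\ \ r\forces j(\dot x)\leq\check y.$$
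By elementarity, some extension of $p$ forces $\dot x$ below an element of $D\cap V$.
\end{proof}

This proves the theorem.
\end{proof}

\section{Consistency of $\MMpp(D)$ and Forcing $\st{P_\phi}$}

Let $D$ be a fusion order.

\begin{thm}\label{consistency}
If there is a supercompact cardinal, then there is a semiproper, $D$-bounding forcing $\PP$ with $V^\PP\models\MMpp(D)$.
\end{thm}

\begin{proof}
After forcing with $\Col(\omega_1,2^\omega)$, which adds no reals, we may assume $\cof(D)\leq\aleph_1$. Let $\kappa$ be supercompact and let $L$ be a Laver function for $\kappa$. Define an RCS iteration of length $\kappa$ as follows. At stage $\alpha$, force with $L(\alpha)$ if it names a semiproper $D$-bounding forcing. In either case, go on to collapse the size of the iteration so far to $\omega_1$ with countable conditions.

By Fact \ref{rcs} and Theorem \ref{iteration}, $\BB_\kappa$ is semiproper, $\kappa$-c.c.\ and $D$-bounding. So $\cof(D)\leq\aleph_1$ in the extension. The tails of the iteration preserve stationary sets. The usual reflection argument \cite{fms} therefore gives the $++$-forcing axiom for semiproper $D$-bounding forcings. This class contains all $\sigma$-closed forcings, and the $+$-forcing axiom for those implies that every stationary set preserving forcing is semiproper; see \cite{fms} and \cite[Chapter 37]{jech}. Hence $\MMpp(D)$ holds.
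\end{proof}

\subsection{$\MMpp(D)$ implies $\Pi_2$-maximality}

\begin{thm}\label{maximal}
Assume $\MMpp(D)$ and that there is a proper class of Woodin cardinals. Let $\psi$ be a $\Pi_2$-sentence about $(\Htwo;\in,\NS)$. If $\psi$ can be forced together with $\cof(D)\leq\aleph_1$, then $\psi$ is true.
\end{thm}

\begin{proof}
Write $\psi=\forall x\,\psi_0(x)$ with $\psi_0$ a $\Sigma_1$-formula, and let $B\in\Htwo$. Let $E$ be the projective set of codes for $D$-frames $(N,\varepsilon,\mu,b)$ with
$$(\Htwo;\in,\NS)^N\models\psi_0(b).$$
Fix a Woodin cardinal $\delta$ and an inaccessible $\theta>\delta$. By Fact \ref{abs}$(iii)$, there is a generic extension $V'$ in which $V_\theta$ is countable and both $\psi$ and $\cof(D)\leq\aleph_1$ hold. In $V'$, let $\mu$ be an iteration of $V_\theta$ as in Corollary \ref{optimal}. Let $\varepsilon<\eta$ be a Woodin cardinal and an inaccessible of $V'$, and put $N=(V_\eta)^{V'}$. Once $N$ is made countable, $(N,\varepsilon,\mu,\mu(B))$ is a frame with a code in $E^\ast$.

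So Theorem \ref{main} applies. In $V^\PP$, the last model of a full iteration satisfies $\psi_0(B)$ in its version of $(\Htwo;\in,\NS)$. It is correct about $\NS$, so $\psi_0(B)$ holds in $V^\PP$. By Fact \ref{reflect}, $\psi_0(B)$ holds in $V$.
\end{proof}

\subsection{$\MMpp(D)$ implies $\st{P_\phi}$}

Let $\phi$ be a $\Sigma_2$-sentence about $(\Htwo;\in,\NS)$. A \emph{witness} for $\phi$ is a witness for its leading existential quantifier.

\begin{defn}[Shelah-Zapletal, {\cite[Definition 1.9]{sz}}]
$P_\phi$ is defined by recursion on rank. Its conditions are the tuples $p=(M_p,w_p,\delta_p,H_p)$ such that
\begin{enumerate}[label=$(p.\roman*)$]
\item $M_p$ is a countable transitive model of $\ZFC$, iterable with respect to its Woodin cardinal $\delta_p$,
\item $M_p\models$ ``$w_p$ is a witness for $\phi$'', and
\item $H_p\in M_p$ is a function. For $(q,j)\in H_p$ we have $q\in P_\phi$, and in $M_p$, $j$ is a full iteration of $M_q$ based on $\delta_q$ with $j(w_q)=w_p$ and $j(H_q)\subseteq H_p$.
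\end{enumerate}
The order is given by $p<q$ iff $q\in\dom(H_p)$.
\end{defn}

Apart from the iterability of $M_p$ and of the $M_q$ for $q\in\dom(H_p)$, these requirements are first order over $M_p$. So $P_\phi$ is $\Pi^1_2$.

\begin{defn}
$\phi$ is a \emph{$D$-sentence} if the following hold.
\begin{enumerate}[label=$(\phi.\roman*)$]
\item $\ZFC$ proves that $\phi$ is equivalent to $\cof(D)\leq\aleph_1$.
\item\label{phicof} If $M\in N$ are transitive models of $\ZFC$ with the same $\omega_1$ and $w\in M$ is a witness for $\phi$ in $N$, then $D\cap M$ is cofinal in $D\cap N$.
\item\label{phiit} $\ZFC+\diamondsuit$ proves the Simple Iteration Lemma \cite[1.10]{sz}: if $M$ is iterable and $w$ is a witness in $M$, then $j(w)$ is a witness for some full iteration $j$ of $M$.
\end{enumerate}
\end{defn}

By Corollary \ref{optimal}, ``there is an $\omega_1$-sequence with cofinal range in $D$'' is a $D$-sentence. So are the forms of $\dd=\aleph_1$, $\cof(\mathcal M)=\aleph_1$ and $\cof(\mathcal N)=\aleph_1$ used in \cite{sz}, for the orders in Example \ref{examples}. Their witnesses are cofinal families, which gives \ref{phicof}, and \ref{phiit} is proved in that paper. We need \ref{phiit} only because, under $\mathrm{AD}^{\LR}$, it implies that $P_\phi$ has no minimal conditions; see the proof of \cite[Theorem 1.15]{sz}.

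\begin{thm}\label{starthm}
Assume $\MMpp(D)$ and that there is a proper class of Woodin cardinals. Then $\st{P_\phi}$ holds for every $D$-sentence $\phi$.
\end{thm}

\begin{proof}
Fix a witness $w$ for $\phi$. A \emph{history} is a function $H$ of size at most $\omega_1$ such that for all $(q,j)\in H$ we have $q\in P_\phi$, and $j$ is a full iteration of $M_q$ based on $\delta_q$ with $j(w_q)=w$ and $j(H_q)\subseteq H$.

\begin{claim}\label{history}
If $p\in P_\phi$ and $\sigma$ is a full iteration of $M_p$ with $\sigma(w_p)=w$, then $\sigma(H_p)$ is a history.
\end{claim}

\begin{proof}
By downward absoluteness and elementarity, $M^\sigma$ believes that the domain of $\sigma(H_p)$ consists of conditions. As $\omega_1\subseteq M^\sigma$, it is right about this by Shoenfield absoluteness. The iterations in $\sigma(H_p)$ are full in $M^\sigma$, hence in $V$ by Fact \ref{tower}$(iv)$. The remaining requirements hold by elementarity.
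\end{proof}

\begin{claim}\label{extend}
Let $H$ be a history, $a\subseteq\dom(H)$ finite, $\alpha<\omega_1$, $B\subseteq\omega_1$ and $Z\in\LR$ dense in $P_\phi$. Then there are a history $H^+\supseteq H$ and $(p,k)\in H^+$ such that $B\in M^k$ and
\begin{equation}\label{good}
p\in Z,\qquad\alpha<\omega_1^{M_p},\qquad p<r\text{ for all }r\in a.
\end{equation}
\end{claim}

\begin{proof}
Let $E$ be the set of codes for $D$-frames $(N,\varepsilon,\mu,(w',H',B'))$ for which there is $H''\supseteq H'$ such that
\begin{itemize}
\item $(N,w',\varepsilon,H'')\in P_\phi$, and
\item some $(p,k)\in H''$ satisfies \eqref{good} and $B'\in M^k$.
\end{itemize}
By Fact \ref{abs}, $E$ is universally Baire, and in generic extensions $E^\ast$ has the same definition with $Z^\ast$ in place of $Z$.

We check \ref{Eexists} for the parameter $(w,H,B)$. Fix a Woodin cardinal $\delta$ and an inaccessible $\theta>\delta$. In $V^{\Col(\omega,\theta)}$, the tuple $q=(V_\theta,w,\delta,H)$ is a condition, $Z^\ast$ is dense, and there are no minimal conditions. So there are $p'<p<q$ with $p\in Z^\ast$, say
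$$(q,\mu_0)\in H_p\qquad\text{and}\qquad(p,k)\in H_{p'}.$$
Since $V_\theta$ is countable in $M_p$, we have $\alpha<\omega_1^{M_p}$. Since $\mu_0(H)\subseteq H_p$ and $\mu_0$ fixes the members of $a$, the condition $p$ is below all of them. So $p$ satisfies \eqref{good}, with $Z^\ast$ for $Z$.

Put $\mu=k(\mu_0)$. Then $(q,\mu)\in k(H_p)\subseteq H_{p'}$. Hence $\mu(w)=w_{p'}$ and $\mu(H)\subseteq H_{p'}$, and moreover $\mu(B)=k(\mu_0(B))\in M^k$. By \ref{phicof}, $D\cap M^\mu$ is cofinal in $D\cap M_{p'}$. Therefore
$$(M_{p'},\delta_{p'},\mu,\mu((w,H,B)))$$
is a frame with a code in $E^\ast$.

Let $\PP$ be given by Theorem \ref{main}. The following holds in $V^\PP$, again with $Z^\ast$ for $Z$:
\begin{quote}
There are $p'\in P_\phi$, a full iteration $\sigma$ of $M_{p'}$ and $(p,k)\in H_{p'}$ such that $\sigma(w_{p'})=w$, $H\subseteq\sigma(H_{p'})$, $B\in M^{\sigma(k)}$ and $p$ satisfies \eqref{good}.
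\end{quote}
This is a $\Sigma_1$-statement over $\Htwo$ with predicates for $\NS$ and for a universally Baire set coding $P_\phi$ and $Z$. By Fact \ref{reflect} it is true in $V$. Now $H^+=\sigma(H_{p'})$ is a history by Claim \ref{history}, and $(p,\sigma(k))\in H^+$ is as desired.
\end{proof}

The union of an increasing chain of fewer than $\omega_2$ histories is a history. By Facts \ref{abs} and \ref{reflect}, there are only $\omega_2$ many tuples $(a,\alpha,B,Z)$. So by Claim \ref{extend} and bookkeeping, we can build an increasing chain of histories of length $\omega_2$ whose union $\mathcal H$ has the following property. For all finite $a\subseteq\dom(\mathcal H)$ and all $\alpha$, $B$, $Z$ as above, some $(p,k)\in\mathcal H$ satisfies \eqref{good} and $B\in M^k$.

Let $g=\dom(\mathcal H)$. Then $g$ is directed and meets every dense set in $\LR$. Suppose $(r,\sigma)\in\mathcal H$ and $(p,j)\in H_r$. Then
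\begin{equation}\label{cohere}
(p,\sigma(j))\in\sigma(H_r)\subseteq\mathcal H.
\end{equation}
So $g$ is closed upwards, and hence it is an $\LR$-generic filter.

Finally, let $B\subseteq\omega_1$ and pick $(p,k)\in\mathcal H$ with $B\in M^k$. If $r\in g$ and $(p,j)\in H_r$, then $j$ is an initial segment of $k$, by \eqref{cohere}, Lemma \ref{stretchit} and the fact that $\mathcal H$ is a function. The lengths of these $j$ are unbounded in $\omega_1$ by \eqref{good}. So $k$ can be computed from $g$ and $p$, and $B\in M^k\subseteq\LR[g]$.
\end{proof}

Theorem \ref{mainA} is Theorem \ref{starthm} for the three orders in Example \ref{examples}. For Theorem \ref{mainB}, take the forcing from Theorem \ref{consistency}. A proper class of Woodin cardinals remains in the extension, so Theorems \ref{maximal} and \ref{starthm} apply there. By Fact \ref{abs}$(iii)$, the same sentences can be forced over it as over $V$. As the forcing is a set, we also get the following.

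\begin{cor}
Assume there are a supercompact cardinal $\kappa$ and a proper class of Woodin cardinals, and let $\phi$ be a $D$-sentence. Then $\st{P_\phi}$ holds in a forcing extension in which all supercompact cardinals above $\kappa$ remain supercompact.
\end{cor}

We do not know whether $\st{P_\phi}$ can be forced for \emph{every} sentence $\phi$ which satisfies the iteration lemmas of \cite{sz}. Both our $(\ast)$-forcing and our iteration theorem use that being a witness is a covering property of reals.

\end{document}
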